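\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{{\bf 1}}
\newcommand{\CY}{{\cal Y}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\pr}{\par\vspace{2mm}\noindent[{\bf Proof}]\quad}
\newcommand{\prend}{\hfill$\square$\par\vspace{3mm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prn}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cry}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A theory of tensor products for vertex algebras\\
with neither a Virasoro element nor a grading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Artin modules of a $C_2$-cofinite vertex operator algebra form a braided
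tensor category. Huang extended this theorem to $C_1$-cofinite modules of
M\"obius vertex algebras. We show that the Virasoro element, the M\"obius
symmetry and the grading can all be dropped. For any vertex algebra with a
filtration by finite dimensional subspaces, the modules that are
$C_1$-cofinite in the filtered sense have tensor products and form a braided
monoidal category. The result is new even for vertex operator algebras, since
it covers modules on which $L(0)$ has no eigenvector. For filtered
deformations of $C_2$-cofinite vertex operator algebras, the category consists
of all Artin modules. We require the translation operator to raise the
filtration of a module by at most $1$, and this bound is optimal:
associativity fails if $2$ is allowed.
\end{abstract}

\section{Introduction}

The tensor product theory of Huang and Lepowsky \cite{HL} concerns modules on
which $L(0)$ is diagonalizable. Miyamoto \cite{M1} admitted logarithms. His
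main theorem says that, over a $C_2$-cofinite vertex operator algebra, the
tensor product of two Artin modules is an Artin module, and that this product
is associative and commutative. The logarithmic theory was developed in
\cite{HLZ,H2}, and was applied beyond the $C_2$-cofinite case in \cite{CY} and
elsewhere.

The most general existence theorem that we know is due to Huang \cite{H3}. For
a vertex operator algebra, or more generally a M\"obius vertex algebra, the
$C_1$-cofinite grading-restricted generalized modules form a braided monoidal
category. McRae \cite{Mc} recently proved that this category is rigid when the
algebra is a simple self-contragredient vertex operator algebra and the
category is closed under contragredients. The representability of intertwining
operators for weak modules of vertex operator algebras is studied in
\cite{GY}.

These constructions of tensor categories depend on conformal symmetry. The
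operator $L(0)$ supplies the weight spaces, and $L(1)$ supplies the
contragredient modules in which products are built. Many vertex algebras have
no Virasoro element, for example the principal subspaces of \cite{SF}, and
many have no suitable grading. Even a vertex operator algebra has natural
modules, such as Whittaker modules, without any weight space.

Our aim is to remove these assumptions. We ask only for a filtration of $V$ by
finite dimensional subspaces. A module is a weak module with a translation
operator $D$. We call it {\bf cofinite} if it has a filtration whose
associated graded module is $C_1$-cofinite (Definition \ref{cof}).

\vspace{3mm}\noindent
{\bf Main Theorem} [Th.~\ref{exist}, Th.~\ref{assoc}, Th.~\ref{artin}]\quad
{\it Let $V$ be a vertex algebra with a filtration $F$.
\begin{enumerate}
\item[(1)] Any two cofinite modules have a tensor product $W_1\boxtimes W_2$.
It is cofinite, and it represents the logarithmic intertwining operators from
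$W_1\otimes W_2$ into arbitrary modules.
\item[(2)] Products and iterates of the canonical intertwining operators
converge, and they correspond under a unique isomorphism. The cofinite modules
form a braided monoidal category.
\item[(3)] If $F_{-1}V=0$ and $\gr V$ is a $C_2$-cofinite vertex operator
algebra, then the cofinite modules are exactly the Artin modules, and the
category is abelian.
\end{enumerate}}

For a vertex operator algebra filtered by weight, the modules with $D=L(-1)$
give back the categories of \cite{M1} and \cite{H3}. In (3), the algebra $V$
itself need not have a Virasoro element.

One would like to include every module that is finitely generated over the
creation operators. This is impossible. Our filtrations satisfy
$DF_qW\subseteq F_{q+1}W$, and that condition is sharp.

\vspace{3mm}\noindent
{\bf Theorem \ref{sharp}}\quad {\it If the condition is weakened to
$DF_qW\subseteq F_{q+2}W$, then associativity fails, already for the
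Heisenberg vertex operator algebra of rank two.}

\vspace{3mm}
Part (1) is proved directly. The differential equation that we use is a
filtered, operator-valued version of those in \cite{N,H1,M3}. Part (2) relies
on Huang's theorem. The new step is to present $V$ and all its cofinite
modules as quotients of a M\"obius vertex algebra and its modules, in a way
that respects tensor products. For this we combine two classical devices: the
Rees construction, and coinduction from a Borel subalgebra to
$\mathfrak{sl}_2$. We make no claim about rigidity, and we do not treat
intertwining operators with essential singularities.

Section 2 contains the definitions and Section 3 the differential equation.
We construct the tensor product in Section 4 and prove associativity and
commutativity in Section 5. Section 6 deals with $C_2$-cofiniteness, examples
and optimality.

\section{Fundamental concepts in the filtered setting}

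Let $V$ be a vertex algebra over $\C$, with $Y(v,z)=\sum_n v(n)z^{-n-1}$ and
$Dv=v(-2)\1$. No grading is assumed.

\begin{dfn}
A {\bf filtration} of $V$ is an increasing sequence of finite dimensional
subspaces $F_pV$ $(p\in\Z)$ with union $V$, such that $F_pV=0$ for $p\ll0$,
$\1\in F_0V$, and
$$v(n)F_qV\subseteq F_{p+q-n-1}V\qquad(v\in F_pV,\ n\in\Z).$$
\end{dfn}

It follows that $DF_pV\subseteq F_{p+1}V$. Filtrations pass to quotients. They
exist, for example, when $V$ is generated by finitely many fields whose
operator products are linear in the generators and their derivatives: give all
generators the same large degree, and let $D$ add $1$ to the degree.

\begin{dfn}
A {\bf module} is a weak $V$-module $W$ with an operator $D$ such that
$[D,Y(v,z)]=\pd_zY(v,z)$. Homomorphisms commute with $D$. A module is an
{\bf Artin module} if the underlying weak module has finite length.
\end{dfn}

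\begin{dfn}\label{cof}
A module $W$ is {\bf cofinite} if it is the union of an increasing sequence of
finite dimensional subspaces $F_qW$, zero for $q\ll0$, such that
\begin{equation}\label{fil}
v(n)F_qW\subseteq F_{p+q-n-1}W\quad(v\in F_pV),\qquad
DF_qW\subseteq F_{q+1}W,
\end{equation}
\begin{equation}\label{good}
F_qW=\sum_{p\geq1}(F_pV)(-1)F_{q-p}W\qquad\mbox{for }q\gg0.
\end{equation}
\end{dfn}

Since $\1\in F_1V$, the right side of (\ref{good}) contains $F_{q-1}W$. So
(\ref{good}) says that $\gr W$ is $C_1$-cofinite over the graded vertex algebra
$\gr V=\bigoplus_pF_pV/F_{p-1}V$. The module $V$ is cofinite. The filtration
of $W$ is not part of the data, and homomorphisms need not preserve it.

By a {\bf graded} vertex algebra $U=\bigoplus_{p\in\Z}U_p$ we mean one with
$\dim U_p<\infty$ and $U_p=0$ for $p\ll0$. We filter it by
$F_pU=\bigoplus_{k\leq p}U_k$. A {\bf graded module} is a module which is the
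sum of the generalized eigenspaces $W_h$ of an operator $H$ satisfying
$$[H,v(n)]=(\wt\,v-n-1)v(n),\qquad [H,D]=D.$$
We call it a {\bf cofinite graded module} if $\dim W_h<\infty$, $W_h=0$ for
$\re h\ll0$, and
$$C_1(W)=\langle v(-1)w\mid \wt\,v\geq1,\ w\in W\rangle$$
has finite codimension. Its weights then lie in finitely many sets $h+\N$, and
it is cofinite with $F_qW=\bigoplus_{\re h\leq q}W_h$.

\subsection{Intertwining operators}

An {\bf intertwining operator} $\CY:W_1\times W_2\to W$ is a bilinear map such
that $\CY(w_1,z)w_2$ is a finite sum of series $z^a(\log z)^jf(z)$ with
$a\in\C$ and $f\in W[[z]]$, the Jacobi identity holds, and
$$\CY(Dw_1,z)=\pd_z\CY(w_1,z)=[D,\CY(w_1,z)].$$
For graded modules, we call $\CY$ {\bf graded} if also
$[H,\CY(w_1,z)]=\CY((H+zD)w_1,z)$. The Jacobi identity implies
\begin{align}
[v(n),\CY(w_1,z)]&=\sum_{i\geq0}\binom ni z^{n-i}\CY(v(i)w_1,z),\label{com}\\
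\CY(v(-1)w_1,z)&=\sum_{i\geq0}z^iv(-1-i)\CY(w_1,z)
 +\sum_{i\geq0}z^{-1-i}\CY(w_1,z)v(i).\label{nop}
\end{align}
The coefficients of $\CY$ span a submodule of $W$. We call $\CY$
{\bf surjective} if they span $W$.

We also use the following standard equivalent form of the Jacobi identity. If
$N\geq0$ and $v(n)w_1=0$ for all $n\geq N$, then there is a series $G$ with
\begin{equation}\label{jac}
\begin{split}
G(z_1,z_2)&=(z_1-z_2)^NY(v,z_1)\CY(w_1,z_2)w_2\\
&=(z_1-z_2)^N\CY(w_1,z_2)Y(v,z_1)w_2,\\
G(z_2+z_0,z_2)&=z_0^N\CY(Y(v,z_0)w_1,z_2)w_2.
\end{split}
\end{equation}

\begin{dfn}
A {\bf tensor product} of $W_1$ and $W_2$ is a module $W_1\boxtimes W_2$ with
an intertwining operator $\CY:W_1\times W_2\to W_1\boxtimes W_2$, such that
every intertwining operator from $W_1\times W_2$ to any module is $f\circ\CY$
for a unique homomorphism $f$.
\end{dfn}

This definition does not involve any filtration.

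\section{Intertwining operators and differential equations}

Fix cofinite modules $W_1,W_2$ with filtrations as in Definition \ref{cof},
and put
$$E_q=\sum_{i+j=q}F_iW_1\otimes F_jW_2.$$
By (\ref{good}), there is $q_0$ such that, for $q>q_0$, the space $E_q$ is
spanned by vectors $v(-1)w_1\otimes w_2$ and $w_1\otimes v(-1)w_2$ with
$v\in F_pV$, $p\geq1$ and $w_1\otimes w_2\in E_{q-p}$. Choose a basis of $E_q$
for every $q\leq q_0$, and list the resulting pairs (index, basis vector) as
$(q_s,e_s)$, $1\leq s\leq N$.

For $k\geq1$, let $\mathfrak c_k$ be the span of the expressions
$v_1(-1)\cdots v_r(-1)$ with $v_i\in F_{p_i}V$, $p_i\geq1$ and $\sum p_i=k$.
It is finite dimensional and acts on every module. If $v\in F_pV$ with
$p\geq1$, then
$$v(-1-i)=\tfrac1{i!}(D^iv)(-1)\in\mathfrak c_{p+i}\qquad(i\geq0).$$
Let $\mathfrak B$ be the algebra $\C\oplus\prod_{k\geq1}z^k\mathfrak c_k$.

For an intertwining operator $\CY:W_1\times W_2\to W$, with $W$ arbitrary,
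define a linear map $\Psi_q$ on $E_q$ by
$$\Psi_q(w_1\otimes w_2)=z^q\CY(w_1,z)w_2.$$
Let $\Psi$ be the column vector with entries $\Psi_{q_s}(e_s)$.

\begin{lmm}\label{red}
For $e\in E_q$ there are $B_s\in\mathfrak B$, independent of $W$ and $\CY$,
such that $\Psi_q(e)=\sum_sB_s\Psi_{q_s}(e_s)$.
\end{lmm}

\pr This is clear for $q\leq q_0$. For $v\in F_pV$ with $p\geq1$ and
$w_1\otimes w_2\in E_{q-p}$, formulas (\ref{nop}) and (\ref{com}) give
\begin{align*}
\Psi_q(v(-1)w_1\otimes w_2)
 &=\sum_{i\geq0}z^{p+i}v(-1-i)\Psi_{q-p}(w_1\otimes w_2)\\
 &\qquad+\sum_{i\geq0}\Psi_{q-1-i}(w_1\otimes v(i)w_2),\\
\Psi_q(w_1\otimes v(-1)w_2)
 &=z^pv(-1)\Psi_{q-p}(w_1\otimes w_2)\\
 &\qquad-\sum_{i\geq0}(-1)^i\Psi_{q-1-i}(v(i)w_1\otimes w_2).
\end{align*}
The arguments of $\Psi_{q-1-i}$ lie in $E_{q-1-i}$ by (\ref{fil}), and vanish
for large $i$. The lemma follows by induction on $q$.
\prend

Because $D$ raises the filtration by at most $1$, we have
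$$z\pd_z\Psi_q(w_1\otimes w_2)
=q\Psi_q(w_1\otimes w_2)+\Psi_{q+1}(Dw_1\otimes w_2).$$
Lemma \ref{red} therefore yields an equation with a regular singular point:
\begin{equation}\label{ode}
z\pd_z\Psi=\Bigl(A_0+\sum_{k\geq1}z^kA_k\Bigr)\Psi.
\end{equation}
Here $A_0$ is a complex $N\times N$ matrix and $A_k$ has entries in
$\mathfrak c_k$. None of these matrices depends on $\CY$. Let $\Sigma$ be the
set of eigenvalues of $A_0$.

\begin{lmm}\label{bound}
For every $\CY$ and every $e\in E_q$, the exponents of $z$ in $\Psi_q(e)$ lie
in $\Sigma+\N$, and its degree in $\log z$ is at most $N^2$.
\end{lmm}

\pr Write $\Psi=\sum_az^a\psi_a(\ell)$, where $\psi_a$ is a polynomial in
$\ell=\log z$. Then (\ref{ode}) reads
\begin{equation}\label{rec}
(a+\pd_\ell-A_0)\psi_a=\sum_{k\geq1}A_k\psi_{a-k}.
\end{equation}
If $a\notin\Sigma$, the operator on the left is invertible on polynomials and
preserves their degree. Hence the lowest exponent in each coset of $\Z$ lies
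in $\Sigma$. If $a\in\Sigma$, the degree of $\psi_a$ exceeds that of the right
side by at most $N$. Since $|\Sigma|\leq N$, the claim holds for $\Psi$, and
Lemma \ref{red} gives it for $\Psi_q(e)$.
\prend

\section{Tensor products}

\begin{thm}\label{exist}
Cofinite modules $W_1,W_2$ have a tensor product. It is cofinite, and its
canonical intertwining operator is surjective.
\end{thm}

\pr The surjective intertwining operators on $W_1\times W_2$ form a set, up to
isomorphism. Let $\CY$ be the product of a set of representatives. By the
uniform bounds of Lemma \ref{bound}, $\CY(w_1,z)w_2$ is a finite sum of series
$z^a(\log z)^jf(z)$ with coefficients in the product of the targets. Let $T$
be the span of all its coefficients. Let $F_rT$ be the span of the
coefficients of $z^a(\log z)^j$, $\re a\leq r$, in all the series $\Psi_q(e)$
attached to $\CY$. Lemmas \ref{red} and \ref{bound} show that $F_rT$ is finite
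dimensional, and zero for $r\ll0$.

For $v\in F_pV$ and $w_1\otimes w_2\in E_q$, we have
\begin{align*}
z^{p-n-1}v(n)\Psi_q(w_1\otimes w_2)
&=\Psi_{q+p-n-1}(w_1\otimes v(n)w_2)\\
&\qquad+\sum_{i\geq0}\binom ni\Psi_{q+p-i-1}(v(i)w_1\otimes w_2),\\
zD\Psi_q(w_1\otimes w_2)&=\Psi_{q+1}(Dw_1\otimes w_2+w_1\otimes Dw_2).
\end{align*}
So (\ref{fil}) holds for $T$. In particular, $v(n)$ kills a given vector of
$T$ when $n\gg0$. The remaining axioms hold in each factor of the product.
Thus $T$ is a module and $\CY:W_1\times W_2\to T$ is a surjective intertwining
operator. Every intertwining operator on $W_1\times W_2$ factors through $\CY$
by a projection, and uniquely so by surjectivity.

It remains to prove (\ref{good}). Suppose that $r-1\geq\re b$ for all
$b\in\Sigma$, and let $r-1<\re a\leq r$. Then $a\notin\Sigma$. By (\ref{rec}),
the coefficients of $\psi_a$ lie in $\sum_{k\geq1}\mathfrak c_kF_{r-k}T$. By
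Lemma \ref{red}, so does the coefficient of $z^a(\log z)^j$ in any
$\Psi_q(e)$. This space contains $F_{r-1}T$, and by (\ref{fil}) it lies in
$\sum_{p\geq1}(F_pV)(-1)F_{r-p}T$.
\prend

The universal property makes $\boxtimes$ a bifunctor. We write $\CY$ for every
canonical intertwining operator.

\begin{prn}\label{graded}
Let $W_1,W_2$ be cofinite graded modules over a graded vertex algebra. Then
$T=W_1\boxtimes W_2$ is a cofinite graded module in such a way that $\CY$ is
graded.
\end{prn}

\pr Let $\Lambda$ be the algebra spanned by the symbols
$\lambda^a(\log\lambda)^j$ with $a\in\C$, $j\in\N$. Make $T\otimes\Lambda$ a
module by letting $v(n)$ act as $\lambda^{\wt\,v-n-1}v(n)$ and $D$ as
$\lambda D$. Rescaling the variables in the axioms shows that
$\CY(\lambda^Hw_1,\lambda z)\lambda^Hw_2$ is an intertwining operator into
$T\otimes\Lambda$. It therefore equals $\kappa\,\CY(w_1,z)w_2$ for a
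homomorphism $\kappa:T\to T\otimes\Lambda$, and $\kappa$ is the identity at
$\lambda=1$.

Put $H=\lambda\pd_\lambda\kappa|_{\lambda=1}$. This operator has the required
commutators with $v(n)$ and $D$, and
$$H\CY(w_1,z)w_2=\CY(Hw_1,z)w_2+z\pd_z\CY(w_1,z)w_2+\CY(w_1,z)Hw_2.$$
So, for homogeneous $w_1,w_2$, the coefficient of $z^a(\log z)^j$ is a
generalized eigenvector of $H$ with eigenvalue $h=\wt\,w_1+\wt\,w_2+a$. Take
$q=\lceil\re\wt\,w_1\rceil+\lceil\re\wt\,w_2\rceil$ in the preceding proof. We
find that $T_h\subseteq F_rT$ whenever $r\geq\re h+2$. Hence $T_h$ is finite
dimensional, and zero for $\re h\ll0$.

Finally, $v(-1)$ does not raise the filtration if $\wt\,v\leq0$. So
(\ref{good}) gives $F_rT\subseteq F_{r-1}T+C_1(T)$ for $r\gg0$, and $C_1(T)$
has finite codimension.
\prend

\section{Associativity and commutativity}

Let $W_1,W_2,W_3$ be cofinite and let $w_i\in W_i$. Consider the formal series
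$$P=\CY(w_1,z_1)\CY(w_2,z_2)w_3,\qquad I=\CY(\CY(w_1,z_0)w_2,z_2)w_3.$$
Their coefficients lie in $W_1\boxtimes(W_2\boxtimes W_3)$ and
$(W_1\boxtimes W_2)\boxtimes W_3$, respectively. We have no weight spaces onto
which to project them, so we decompose them by degree in the variables. For
$c\in\C$, let $P_c(z_1,z_2)$ and $I_c(z_0,z_2)$ be the sums of the terms whose
two exponents add up to $c$, with arbitrary powers of the logarithms.

\begin{thm}\label{assoc}
Let $V$ be a vertex algebra with a filtration.
\begin{enumerate}
\item[(a)] The coefficients of $P_c$ span a finite dimensional space, and
$P_c$ converges for $|z_1|>|z_2|>0$. The same holds for $I_c$ and
$|z_2|>|z_0|>0$.
\item[(b)] There are unique isomorphisms
\begin{gather*}
{\cal A}:W_1\boxtimes(W_2\boxtimes W_3)\to(W_1\boxtimes W_2)\boxtimes W_3,\\
{\cal R}:W_1\boxtimes W_2\to W_2\boxtimes W_1,\qquad
l:V\boxtimes W\to W,\qquad r:W\boxtimes V\to W
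\end{gather*}
such that
\begin{equation}\label{char}
\begin{split}
{\cal A}P_c(z_1,z_2)&=I_c(z_1-z_2,z_2)\qquad(z_1>z_2>z_1-z_2>0),\\
{\cal R}\CY(w_1,z)w_2&=e^{zD}\CY(w_2,e^{\pi i}z)w_1,\\
l\,\CY(v,z)w&=Y(v,z)w,\\
r\,\CY(w,z)v&=e^{zD}Y(v,-z)w.
\end{split}
\end{equation}
The first line uses real logarithms. These isomorphisms make the cofinite
modules a braided monoidal category with unit $V$.
\end{enumerate}
\end{thm}

We first recall the known case. A {\bf M\"obius vertex algebra} is a graded
vertex algebra with an operator $L(1)$ such that $L(-1)=D$, the weight
operator $L(0)$ and $L(1)$ satisfy the relations of $\mathfrak{sl}_2$, kill
$\1$, and obey
\begin{equation}\label{mob}
[L(j),Y(v,z)]=\sum_{i=0}^{j+1}\binom{j+1}{i}z^iY(L(j-i)v,z)\qquad(j=0,\pm1).
\end{equation}
A M\"obius module is a graded module on which $D$ and $H$ extend to an action
of $\mathfrak{sl}_2$ satisfying (\ref{mob}). A M\"obius intertwining operator
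is one that satisfies (\ref{mob}).

\begin{thm}[Huang \cite{H3}]\label{huang}
The cofinite M\"obius modules of a M\"obius vertex algebra form a braided
monoidal category. The tensor product of two objects carries a M\"obius
intertwining operator that is universal among M\"obius intertwining operators
into objects of the category. The series $P_c$ and $I_c$ converge as in
Theorem \ref{assoc}(a), and the structure isomorphisms satisfy (\ref{char}).
\end{thm}

For homogeneous $w_i$, the series $P_c$ is here the component of $P$ of weight
$c+\sum\wt\,w_i$, and likewise for $I_c$. So (\ref{char}) is the usual
description of the structure isomorphisms; see \cite[Part VIII]{HLZ} and
\cite[Section 3.3]{CKM}. The universal operator in Theorem \ref{huang} is
surjective. Indeed, the quotient by the span of its coefficients belongs to
the category, and the quotient map is zero by uniqueness.

\subsection{Adjoining the operator $L(1)$}

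Let $U$ be a graded vertex algebra, with weight operator $H$. For a cofinite
graded module $W$, let $W^\sharp=W[u]$ be the space of polynomials in a
variable $u$ with coefficients in $W$. The operators
$$L(-1)=D+2uH+u^2\pd_u,\qquad L(0)=H+u\pd_u,\qquad L(1)=\pd_u$$
define an action of $\mathfrak{sl}_2$ on $W^\sharp$. Put
$$\sigma(z)=\frac z{1-uz},\qquad \sigma'(z)=\frac1{(1-uz)^2}.$$
For $f=f(u)\in W^\sharp$, put
$$f_z=\sigma'(z)^Hf\Bigl(\frac u{1-uz}\Bigr)\in W[u][[z]].$$
Given a graded intertwining operator $\CY:W_1\times W_2\to W$, extend it
$\C[u]$-bilinearly and define
\begin{equation}\label{shp}
\CY^\sharp(f,z)g=\CY(f_z,\sigma(z))g\qquad(f\in W_1^\sharp,\ g\in W_2^\sharp).
\end{equation}
Powers and logarithms of $1-uz$ are expanded in $uz$. The same formula defines
$Y^\sharp$ from the vertex operators of $U$ and of its modules. It is modelled
on the formula for conjugation by $e^{uL(1)}$ in \cite{FHL}.

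\begin{lmm}\label{cover}
$U^\sharp$ is a M\"obius vertex algebra, $W^\sharp$ is a cofinite M\"obius
module, and $\CY^\sharp$ is a M\"obius intertwining operator. Setting $u=0$
gives back $U$, $W$ and $\CY$.
\end{lmm}

\pr The vacuum and creation properties are clear. We check the other axioms
for $\CY^\sharp$. The same computation applies to $Y^\sharp$.

We use $\lambda^HY(v,t)\lambda^{-H}=Y(\lambda^Hv,\lambda t)$ with
$\lambda=\sigma'(z)$, together with
$$(1-uz)\Bigl(1-\frac{uz_0}{1-uz}\Bigr)=1-u(z+z_0).$$
For $v\in U^\sharp$, these give
\begin{equation}\label{coc}
(Y^\sharp(v,z_0)f)_z=Y(v_{z+z_0},\sigma(z+z_0)-\sigma(z))f_z.
\end{equation}
The coefficients of $v_z$ and $f_z$ lie in finite dimensional subspaces of $U$
and $W_1$. So a single $N$ serves for all of them in (\ref{jac}). In
(\ref{jac}), replace $z_1,z_2$ by $\sigma(z_1),\sigma(z_2)$, and $z_0$ by
$\sigma(z_2+z_0)-\sigma(z_2)$. The quotient
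$(\sigma(z_1)-\sigma(z_2))/(z_1-z_2)$ is a unit of $\C[u][[z_1,z_2]]$. Dividing
by its $N$-th power and using (\ref{coc}), we obtain (\ref{jac}) for
$\CY^\sharp$.

Next, differentiating the definition of $f_z$ gives
\begin{align*}
\pd_zf_z&=(2uH+u^2\pd_u)f_z,\\
(L(-1)f)_z&=(\pd_z+\sigma'D)f_z,\\
(L(0)f)_z+z(L(-1)f)_z&=(H+u\pd_u+z\sigma'D)f_z,\\
(L(1)f)_z+2z(L(0)f)_z+z^2(L(-1)f)_z&=(\pd_u+z^2\sigma'D)f_z.
\end{align*}
We also have
$$1+2u\sigma+u^2\pd_u\sigma=\sigma',\qquad \sigma+u\pd_u\sigma=z\sigma',\qquad
\pd_u\sigma=z^2\sigma'.$$
Combine these with $[D,\CY(w,t)]=\pd_t\CY(w,t)=\CY(Dw,t)$ and
$[H,\CY(w,t)]=\CY((H+tD)w,t)$. The result is the derivative property and
(\ref{mob}) for $j=-1,0,1$.

The element $u=u\1\in U^\sharp$ has weight $1$, and $Y^\sharp(u,z)$ is
multiplication by $u/(1-uz)$. Hence $uW^\sharp\subseteq C_1(W^\sharp)$ and
$W^\sharp/C_1(W^\sharp)=W/C_1(W)$. The weight spaces of $W^\sharp$ are finite
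dimensional, and its weights are bounded below.
\prend

\begin{prn}\label{compare}
Let $W_1,W_2$ be cofinite graded $U$-modules and let $T=W_1\boxtimes W_2$,
graded as in Proposition \ref{graded}. Then $(T^\sharp,\CY^\sharp)$ is the
tensor product of $W_1^\sharp$ and $W_2^\sharp$ in Theorem \ref{huang}.
\end{prn}

\pr Let $(L,\CY_L)$ be that tensor product. By Lemma \ref{cover}, there is a
homomorphism $\phi:L\to T^\sharp$ with $\phi\,\CY_L=\CY^\sharp$.

For $n\geq0$, the operator $u(n)$ vanishes on $U^\sharp$, $W_1^\sharp$ and
$W_2^\sharp$. By (\ref{com}) and the surjectivity of $\CY_L$, it vanishes on
$L$. Moreover, $u(-1)$ commutes with all vertex operators on $L$. Write $u$
for this operator. From $L(-1)u=u(-1)u$ in $U^\sharp$ we get
$\pd_zY(u,z)=Y(u,z)^2$, so that $Y(u,z)=u/(1-uz)$ on $L$. It follows that
$L/uL$ is a module for $U^\sharp/uU^\sharp=U$.

By (\ref{com}) and (\ref{nop}), $\CY_L$ induces a surjective intertwining
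operator $W_1\times W_2\to L/uL$. Theorem \ref{exist} gives a homomorphism
$T\to L/uL$. It is inverse to the reduction of $\phi$ modulo $u$, because both
maps respect surjective intertwining operators.

Now $u$ has weight $1$ and all weights are bounded below, so $\phi$ is
surjective. Since $T^\sharp$ is free over $\C[u]$, the kernel $K$ of $\phi$
satisfies $K=uK$. Hence $K=0$.
\prend

\subsection{Removing the grading}

Return to a vertex algebra $V$ with a filtration. Its Rees algebra is the
graded vertex algebra
$$R=\bigoplus_pF_pV\,\ep^p,\qquad (v\ep^p)(n)=\ep^{p-n-1}v(n),$$
whose translation operator is $\ep D$. If $W$ is a cofinite $V$-module, then
$RW=\bigoplus_qF_qW\ep^q$ is a cofinite graded $R$-module, by (\ref{fil}) and
(\ref{good}).

The element $\ep=\1\ep\in R_1$ is killed by the translation operator. Its
vertex operator on any $R$-module is therefore the constant $\ep(-1)$, which
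we denote by $\ep$. It commutes with all vertex operators and with
translation. For an $R$-module $W$, put $sW=W/(\ep-1)W$. Then $sR=V$, and
$s(RW)=W$ for every cofinite $V$-module $W$.

\begin{lmm}\label{spec}
If $W_1,W_2$ are cofinite graded $R$-modules, then $sW_1,sW_2$ are cofinite
$V$-modules. Their tensor product is $s(W_1\boxtimes W_2)$, with the
intertwining operator induced by $\CY$.
\end{lmm}

\pr The images of the spaces $\bigoplus_{\re h\leq q}(W_i)_h$ satisfy
Definition \ref{cof}. By (\ref{com}) and (\ref{nop}), every intertwining
operator for $R$ is $\C[\ep]$-bilinear. A $V$-module $W$ is the same as an
$R$-module on which $\ep=1$. So the intertwining operators
$sW_1\times sW_2\to W$ correspond to the intertwining operators
$W_1\times W_2\to W$, and hence to the homomorphisms
$s(W_1\boxtimes W_2)\to W$.
\prend

\noindent[{\bf Proof of Theorem \ref{assoc}}]\quad
Apply Theorem \ref{huang} to $R^\sharp$. Let ${\cal K}$ be the full
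subcategory of objects isomorphic to $W^\sharp$ for some cofinite graded
$R$-module $W$. It contains the unit, and by Proposition \ref{compare} it is
closed under tensor products. So it is a braided monoidal category.

Define $S(A)=s(A/uA)$ for $A\in{\cal K}$. This is a functor to the cofinite
$V$-modules. It is essentially surjective, since $S((RW)^\sharp)=W$. By
Proposition \ref{compare} and Lemma \ref{spec}, the canonical intertwining
operator on $A\times B$ induces the canonical one on $SA\times SB$. This
identifies $S(A\boxtimes B)$ with $SA\boxtimes SB$, naturally in $A$ and $B$.

Write $W_i=SA_i$ and lift $w_i$ to $A_i$. The series $P_c$ and $I_c$ for the
$w_i$ are the images, coefficient by coefficient, of those for the lifts. Each
lift is a finite sum of homogeneous vectors, so (a) follows from Theorem
\ref{huang}. Applying $S$ to the structure isomorphisms of ${\cal K}$ gives
isomorphisms that satisfy (\ref{char}).

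We prove uniqueness. For ${\cal R}$, $l$ and $r$, it follows from the
surjectivity of $\CY$. By Lemma \ref{bound}, the exponents of $z_2$ in $P_c$
lie in finitely many sets $h+\N$, and the powers of the logarithms are
bounded. Such a convergent series is determined by its values on the open set
in (\ref{char}). So those values span the same space as its coefficients. The
coefficients of all the $P_c$ span $W_1\boxtimes(W_2\boxtimes W_3)$. Thus
${\cal A}$ is unique, and it does not depend on the chosen $A_i$.

The same spanning property proves naturality for all homomorphisms of cofinite
modules, including those that do not come from ${\cal K}$. Indeed,
$f_1\boxtimes(f_2\boxtimes f_3)$ and $(f_1\boxtimes f_2)\boxtimes f_3$ carry
the series $P_c$ and $I_c$ of the $w_i$ to those of the $f_iw_i$. The argument
for ${\cal R}$, $l$ and $r$ is the same.

Finally, every pentagon, triangle or hexagon diagram of cofinite modules is
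isomorphic to the image under $S$ of such a diagram in ${\cal K}$. It
therefore commutes.
\prend

If $V$ is a vertex operator algebra filtered by weight, then the modules with
$D=L(-1)$ are closed under $\boxtimes$. This follows from (\ref{com}) for the
Virasoro element and $n=0$. They form the category of Theorem \ref{huang}.

\section{Applications of the tensor product theory}

\subsection{$C_2$-cofiniteness and Artin modules}

Recall that $U/C_2(U)$ is a commutative algebra, where
$C_2(U)=\langle v(-2)w\mid v,w\in U\rangle$. The next lemma is a variant of
the spanning set lemma of \cite{M2}. We prove it by means of the filtration of
\cite{L}, in order to show that no Virasoro element is needed.

\begin{lmm}\label{span}
Let $U=\bigoplus_{p\geq0}U_p$ be a graded vertex algebra, and let $\ep\in U_1$
satisfy $D\ep=0$. We allow $\ep=0$. Suppose that $U/C_2(U)$ is a finitely
generated $\C[\ep]$-module. Let $W$ be a finitely generated weak module with a
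compatible grading. Then $W$ is spanned by vectors $v_1(-1)\cdots v_k(-1)b$,
where $\wt\,v_i\geq1$ and $b$ runs over a finite set of homogeneous vectors.
\end{lmm}

\pr We may assume that $W$ is generated by one homogeneous vector $w$. Let
$G_p$ be the span of the vectors $v_1(n_1)\cdots v_k(n_k)w$ with
$\sum\wt\,v_i\leq p$. By the commutator formula, the operators $v(n)$ induce
commuting operators $\bar v(n)$ of degree $\wt\,v$ on
$\bigoplus_pG_p/G_{p-1}$. This space is cyclic, so we identify it with the
commutative ring $Q$ that these operators generate.

By the formulas for the vertex operators of $v(-1)v'$ and $v(-2)v'$, the map
$v\mapsto\bar v(z)=\sum\bar v(n)z^{-n-1}$ induces a ring homomorphism
$U/C_2(U)\to Q((z))$. It sends $\ep$ to a constant $\bar\ep$. Choose
homogeneous generators $a_1,\dots,a_m$ of $U/C_2(U)$ over $\C[\ep]$. Then $Q$
is generated by $\bar\ep$ and the $\bar a_i(n)$.

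Each $\bar a_i(z)$ is a root of a monic polynomial $f_i$ over $\C[\bar\ep]$.
Modulo any prime ideal of $Q$, it therefore has no pole, and its constant term
is a root of $f_i$. Hence $f_i(\bar a_i(-1))$ is nilpotent, and so are the
finitely many nonzero $\bar a_i(n)$ with $n\geq0$. It follows that $Q$ is a
finitely generated module over the subring generated by $\bar\ep$ and the
$\bar a_i(n)$ with $n\leq-2$. The operators $\ep(-1)$ and $a_i(n)$, $n\leq-2$,
are of the form $v(-1)$ with $\wt\,v\geq1$. Induction on $p$ completes the
proof.
\prend

Taking $\ep=0$, and using Proposition \ref{graded} and Theorem \ref{assoc}, we
obtain the following.

\begin{cry}\label{lisse}
Let $V=\bigoplus_{p\geq0}V_p$ be a $C_2$-cofinite graded vertex algebra. Every
graded module that is finitely generated over $V$ is cofinite. Such modules
are closed under $\boxtimes$ and form a braided monoidal category.
\end{cry}

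When $\gr V$ has a Virasoro element, Miyamoto's theorem holds in its original
form, with no filtration condition on the modules.

\begin{thm}\label{artin}
Suppose that $F_{-1}V=0$ and that $\gr V$ is a $C_2$-cofinite vertex operator
algebra. For a module $W$, the following are equivalent:
\begin{enumerate}
\item[(i)] $W$ is finitely generated as a weak module;
\item[(ii)] $W$ is an Artin module;
\item[(iii)] $W$ is cofinite.
\end{enumerate}
In particular, the Artin modules form an abelian braided monoidal category.
\end{thm}

\pr Each of (ii) and (iii) implies (i). Assume (i). The quotient of $R/C_2(R)$
by $\ep$ is $\gr V/C_2(\gr V)$, which is finite dimensional. So Lemma
\ref{span} applies to the Rees algebra $R$.

Regard $W[\ep^{\pm1}]$ as a graded $R$-module. Let $\Lambda_0$ be the weak
submodule generated by a finite generating set of $W$, placed in degree $0$.
By Lemma \ref{span}, $\Lambda_0=\bigoplus_qF_qW\ep^q$ for a filtration that
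satisfies Definition \ref{cof}, except possibly for the condition on $D$.

The space $\gr W=\Lambda_0/\ep\Lambda_0$ is a finitely generated weak module
over a $C_2$-cofinite vertex operator algebra. It has finite length by
\cite{M2}; see also \cite[Remark 1]{M1}. A strict inclusion of weak submodules
of $W$ remains strict in $\gr W$. This proves (ii).

To prove (iii), we saturate $\Lambda_0$ under $\ep D$, as one does with
lattices in the theory of regular connections. Choose $c$ such that
$\Lambda_0$ vanishes in degrees below $-c$, and each graded composition factor
of $\gr W$ is nonzero in some degree at most $c$. Put
$$\Lambda_k=\sum_{j=0}^k(\ep D)^j\Lambda_0.$$
This is a finitely generated graded weak submodule, and $(\ep D)^k$ induces an
$R$-linear surjection $\Lambda_0\to\Lambda_k/\Lambda_{k-1}$ of degree $k$. So
$\Lambda_k/\Lambda_{k-1}$ vanishes in degrees below $k-c$.

If $k\geq1$ and this quotient is nonzero, it has a graded simple quotient,
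which is a subquotient of
$$W[\ep^{\pm1}]/\Lambda_0=\bigcup_{j\geq1}\ep^{-j}\Lambda_0/\Lambda_0.$$
Any such simple subquotient is a composition factor of $\gr W$ with its
degrees lowered by some $j\geq1$. It is therefore nonzero in some degree at
most $c$, which forces $k\leq2c$. Thus $\Lambda_k$ is stable under $\ep D$ for
large $k$. By Lemma \ref{span}, it defines a filtration of $W$ as in
Definition \ref{cof}.
\prend

\subsection{Examples}

\noindent{\bf Principal subspaces.}
Let $\mathfrak g$ be a simple Lie algebra and $k$ a positive integer. Let
$V\subseteq L_k(\mathfrak g)$ be the subalgebra generated by the positive root
vectors \cite{SF}. These vectors generate $V$ strongly and satisfy
$e(-1)^n\1=0$ for large $n$. So $V$ is $C_2$-cofinite and Corollary
\ref{lisse} applies.

The algebra $V$ is also graded by the positive cone of the root lattice, with
$\C\1$ in degree zero, and $D$ preserves this grading. Hence $V$ has no
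Virasoro element. The same grading shows that $V$ has infinite length. So
``Artin'' must be replaced by ``finitely generated'' at this level of
generality.

\vspace{2mm}\noindent{\bf Twists.}
Let $(A,Y,\1,\omega)$ be an $\N$-graded $C_2$-cofinite vertex operator
algebra, and let $\delta$ be a derivation with $\delta\omega=0$. The operators
$Y(e^{z\delta}v,z)$ define a vertex algebra $V$ on the same space, with
$D=L(-1)+\delta$. For the weight filtration we have $\gr V=A$, so Theorem
\ref{artin} applies.

For instance, take a triplet algebra $A$ and a nonzero $\delta$ in its Lie
algebra $\mathfrak{sl}_2$ of derivations \cite{ALM}. Then $V$ has no Virasoro
element. Otherwise $D$ would be a mode of a vector in $V$, and its part of
degree zero would express $\delta$ as a sum of weight-preserving modes of
quasi-primary vectors of $A$. The Casimir operator built from
${\rm ad}\,L(0)$ and ${\rm ad}\,L(\pm1)$ kills $\delta$, and it acts by
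$k(k-1)$ on such a mode of a vector of weight $k$. So $\delta$ would come from
$A_0\oplus A_1=\C\1$, which is impossible.

\vspace{2mm}\noindent{\bf Whittaker modules.}
Let $V$ be the Heisenberg vertex operator algebra generated by $\alpha,\beta$
with
$$[\alpha(m),\beta(n)]=m\delta_{m+n,0},\qquad
[\alpha(m),\alpha(n)]=[\beta(m),\beta(n)]=0.$$
Let $M_\lambda$ be the Fock module with $\beta(0)=\lambda$ and $\alpha(0)=0$.
Let $N_\mu$ be the module obtained from $V$ by replacing $\alpha(1)$ with
$\alpha(1)+\mu$. All these spaces are polynomial rings in the $\alpha(-k)$ and
$\beta(-k)$, $k\geq1$. We take $D=L(-1)$. If $D_0$ denotes the translation
operator of $V$, then
\begin{equation}\label{dd}
D=D_0+\lambda\alpha(-1)\ \mbox{ on }M_\lambda,\qquad
D=D_0+\mu\beta(-2)\ \mbox{ on }N_\mu.
\end{equation}
On $N_\mu$, the operator $L(0)$ is the weight operator of $V$ plus
$\mu\beta(-1)$. It has no eigenvector if $\mu\neq0$.

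Filter $V$ and $N_\mu$ by
$$\deg\alpha(-k)=k+1,\qquad \deg\beta(-k)=\max(1,k-1).$$
The first condition in (\ref{fil}) holds for the vectors
$\alpha,\beta,D\beta$, whose degrees are $2,1,1$. It therefore holds for their
derivatives and normally ordered products. By (\ref{dd}), $D$ raises the
filtration by at most $1$, and (\ref{good}) is clear. So all the $N_\mu$ lie
in one braided monoidal category of cofinite modules, although Theorem
\ref{huang} does not apply to them when $\mu\neq0$.

\subsection{Optimality}

The $M_\lambda$ are cofinite for the weight filtration, and the $N_\mu$ are
cofinite for the filtration just defined. The two families cannot be combined.

\begin{thm}\label{sharp}
The Heisenberg algebra above has a filtration for which $M_{-1}$, $M_1$ and
$N_1$ satisfy Definition \ref{cof} with $DF_qW\subseteq F_{q+2}W$ in place of
$DF_qW\subseteq F_{q+1}W$. In any full subcategory of modules that contains
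$V$ and these three modules and has tensor products representing its
intertwining operators, we have
$$M_{-1}\boxtimes(M_1\boxtimes N_1)=0,\qquad
(M_{-1}\boxtimes M_1)\boxtimes N_1\neq0.$$
\end{thm}

\pr Filter all four spaces by $\deg\alpha(-k)=k+1$ and $\deg\beta(-k)=k$. The
first condition in (\ref{fil}) holds for $\alpha$ and $\beta$, of degrees $2$
and $1$, and hence for all of $V$. Condition (\ref{good}) is clear. By
(\ref{dd}), $D$ raises the filtration by at most $2$.

Let $\CY$ be an intertwining operator on $M_1\times N_1$. Let $w_1,w_2$ be the
generating vectors, and put $g(z)=\CY(w_1,z)w_2$. We have $Dw_1=\alpha(-1)w_1$
and $\alpha(i)w_2=\delta_{i,1}w_2$ for $i\geq0$. So (\ref{nop}) gives
$$\pd_zg(z)=\Bigl(z^{-2}+\sum_{i\geq0}z^i\alpha(-1-i)\Bigr)g(z).$$
If $g\neq0$, take its lowest exponent $a$ in some coset of $\Z$. The exponent
$a-2$ then occurs on the right and not on the left. Hence $g=0$, and $\CY=0$
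by (\ref{com}) and (\ref{nop}). This proves $M_1\boxtimes N_1=0$.

On the other hand, the usual exponential intertwining operator
$M_{-1}\times M_1\to V$ gives a surjection $M_{-1}\boxtimes M_1\to V$.
Composing it with the vertex operator of $N_1$ gives a nonzero intertwining
operator on $(M_{-1}\boxtimes M_1)\times N_1$.
\prend

The obstruction in this proof is the factor $e^{-1/z}$. A theory that covers
such pairs would have to admit exponential singularities, as in \cite{IS}. We
do not know whether this can be done in general.

\end{document}
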